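\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\co}{co}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\UE}{\bar{U}}

\title{A Short Proof of the Representation Theorem for \textit{Ex Post} Rationalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eyster, Li, and Ridout characterize the choices of an agent who rationalizes her past decisions, and show that those choices identify her rationales. We give short proofs of both theorems. A single indifference shows that revealed regret is positively homogeneous, and separating hyperplanes do the rest. We also repair one definition on the boundary of the simplex, where the original characterization fails. (JEL: D11, D81, D91)
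\end{abstract}

\section{Introduction}

Regret has a price. A person who dislikes admitting a mistake will give up something material to avoid the admission, and what she gives up tells us how much it would have hurt.

\citet{elr}, henceforth ELR, make this the basis of an axiomatic theory. Their agent weighs material utility against regret, and she assesses regret using the most flattering utility function in a set of \emph{rationales}. Their representation theorem says that six axioms characterize her choices. Their identification theorem says that her choices reveal the parameters. The first proof takes eighteen lemmas, and the second adds a tangency and approximation argument.

How much of this machinery is needed? An example shows the way.

\begin{example}
Ann values a bicycle at \$100, and can talk herself into any value up to \$150. She turns down \$20 in order to visit a shop, where the bicycle turns out to cost \$130. She is indifferent between buying it and leaving empty-handed.
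\end{example}

If Ann buys, she loses \$30 but has no regret, because her most enthusiastic rationale rates the purchase exactly as highly as the \$20. If she leaves, she regrets the \$20. The bicycle adds nothing to that regret, because no rationale rates it above the \$20. So her indifference prices the regret at \$30. Now mix each of the three alternatives half and half with a common lottery. If Ann's choices are linear, she remains indifferent, and so her regret has been halved.

This is the main step of our sufficiency proof. The axioms supply such an indifference for every small mistake. Rescaling and translating it shows that regret is a positively homogeneous function of the difference between the forgone lottery and the chosen one. The rationales are then linear functions lying above this one, and material utility is among them because of the Lipschitz bound. Identification follows from one more separation.

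For necessity, we give an explicit decision problem that detects whether any rationale prefers one lottery to another. We then compute the price of regret by a local improvement argument. Altogether the representation theorem takes six lemmas. We use no result of ELR, and our only outside tools are the separation and minimax theorems.

One correction is unavoidable. With ELR's definition of ``worse than,'' a rationalizer can violate their Monotonicity axiom at a lottery that lacks full support. We give a counterexample with three outcomes. We prove their sufficiency claim and their identification theorem as stated. We prove their necessity claim as stated for lotteries with full support, and for all lotteries once the definition is repaired on the boundary.

Section \ref{sec:lit} credits earlier work. Section \ref{sec:theory} recalls the model, and Section \ref{sec:results} states the axioms and theorems. The appendices contain the proofs.

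\section{Literature review}\label{sec:lit}

The model, the axioms, and both theorems are due to ELR, whose proofs are the only earlier ones we know. We keep several of their ideas. These are shrinking decision problems into a small ball, exchanging the order of optimization by the minimax theorem, and reading rationales off supporting hyperplanes. Our Lemma \ref{lem:cone} follows the plan of their Lemma B.2, with a shorter construction. Our Lemma \ref{lem:price} adapts a perturbation from their Lemma B.3.

The largest savings come in three places. First, ELR use an indifference like Ann's to verify their Existence axiom. We use it for sufficiency as well, in place of their Lemmas B.12 and B.13. Second, we define the set of rationales by inequalities and a norm bound, in place of their Lemmas B.14--B.17. This also removes the dimension reduction, covering argument, and application of Farkas' lemma in their Lemma B.4. Third, we identify all the rationales at once, without approximating by preferences that have a point of tangency.

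The convex analysis is familiar in decision theory. \citet{dmo} turn independence into a cone of differences, and \citet{gp} derive translation invariance from linearity of choice. \citet{gs} represent a homogeneous concave functional as a minimum of linear ones. In \citet{cf}, as here, the scale of each linear functional matters. \citet{hl} obtain uniqueness in a regret model by closing the representing set under rescaling, as we do in Appendix \ref{app:id}.

\section{Statement of theory}\label{sec:theory}

Fix a state of the world and a finite set $Z$ of outcomes. Let $\Delta$ be the set of lotteries on $Z$, and let $\bar p$ be the uniform lottery. A lottery is \textbf{interior} if it has full support. A \textbf{utility} is a vector in $\mathbb{R}^Z$, which evaluates lotteries and their differences by the inner product. We write $[q,x]$ for the segment from $q$ to $x$, and $\co$ for the convex hull.

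A \textbf{problem} is a pair of nonempty finite sets $M\subseteq N\subseteq\Delta$. The agent now chooses from $M$, and $N$ contains everything she could have reached by acting differently earlier.\footnote{ELR start from a collection of menus, and also use this notation when the collection has union $N$. Nothing is lost. Linearity lets us shrink any collection into the set given by Existence, where Rationalization makes choice depend only on the union.} Her choices form a nonempty set $c(M\mid N)\subseteq M$. We omit braces when listing the members of $M$ and $N$.

\begin{definition}
A \textbf{rationalization representation} of $c$ is a triple $(\gamma,u,\V)$ with the following properties. The weight $\gamma$ lies in $(0,1)$. The set $\V$ of utilities is compact and convex, contains $u$, contains no constant, and represents more than one preference. In every problem,
\begin{equation}\label{eq:rep}
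c(M\mid N)=\argmax_{q\in M}\Big\{(1-\gamma)u(q)+\gamma\max_{v\in\V}\big[v(q)-\max_{y\in N}v(y)\big]\Big\}.
\end{equation}
\end{definition}

\section{Representation and identification}\label{sec:results}

\subsection{Material equivalents}

Say that $y\ne x$ \textbf{matters to} $x$ if, in some problem with $x\in M$, the lottery $x$ belongs to exactly one of $c(M\mid N)$ and $c(M\setminus\{y\}\mid N\setminus\{y\})$.

\begin{definition}
Write $r\prec_0x$ if, for every lottery $\tilde r$ in some neighborhood of $r$, no point of $[x,\tilde r]\setminus\{x\}$ matters to $x$. Say that $r$ is \textbf{worse than} $x$, written $r\prec x$, if $\frac12(r+\bar p)\prec_0\frac12(x+\bar p)$.
\end{definition}

ELR's relation is $\prec_0$. Our repair is to mix with $\bar p$ before applying their test. Under the Linearity axiom below, the two relations agree on interior lotteries (Lemma \ref{lem:invariance}).

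Take a utility $u$ as given.

\begin{definition}\label{def:ME}
A \textbf{candidate} for $(q,x)$ is an interior lottery $r$ such that $q\in c(q,r\mid q,r,x)$ and $r\not\prec y$ for all $y\in[q,x]$. The candidates that maximize $u$ are the \textbf{material equivalents}, and form the set $\ME(q\mid x)$. Let $\Psi$ be the set of pairs for which this set is nonempty. For $(q,x)\in\Psi$, let $\UE(q\mid x)$ be the value of $u$ on $\ME(q\mid x)$.
\end{definition}

\subsection{Representation result}

These are ELR's six axioms.

\begin{axiom}[Linearity]
If $h(p)=\alpha p+(1-\alpha)q$ with $q\in\Delta$ and $\alpha\in(0,1)$, then $c(hM\mid hN)=h\,c(M\mid N)$.
\end{axiom}

\begin{axiom}[Existence]
Some nonempty open convex $S\subseteq\Delta$ has $S\times S\subseteq\Psi$.
\end{axiom}

\begin{axiom}[Rationalization]
Whenever $M\times\co N\subseteq\Psi$, the set $c(M\mid N)$ consists of the $q\in M$ that maximize $\min_{y\in\co N}\UE(q\mid y)$.
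\end{axiom}

\begin{axiom}[Monotonicity]
For $(q,x),(q,y)\in\Psi$ with $q\prec x\prec y$, we have $\UE(q\mid y)<\UE(q\mid x)$.
\end{axiom}

\begin{axiom}[Quasiconvexity]
Whenever $\{q\}\times[x,y]\subseteq\Psi$, the function $\UE(q\mid\cdot)$ is at most $\max\{\UE(q\mid x),\UE(q\mid y)\}$ on $[x,y]$.
\end{axiom}

\begin{axiom}[Continuity]
The function $\UE$ is Lipschitz on $\Psi$.
\end{axiom}

\begin{theorem}\label{thm:rep}
Let $u$ be a utility with $c(M\mid M)=\argmax_Mu$ for every $M$, and suppose that $c(M\mid N)\ne\argmax_Mu$ in at least one problem. Then these statements are equivalent:
\begin{enumerate}
\item The six axioms hold.
\item The six axioms hold when $\Psi$ is restricted to pairs of interior lotteries.
\item There is a rationalization representation $(\gamma,u,\V)$ of $c$.
\end{enumerate}
\end{theorem}

Appendix \ref{app:rep} gives the proof.

ELR's Theorem 6.11 asserts the equivalence of 1 and 3, with $\prec_0$ in place of $\prec$. Statement 2 means the same thing under either relation, since it compares only interior lotteries. Thus Theorem \ref{thm:rep} contains their sufficiency claim, with a weaker hypothesis, and their necessity claim on the interior. The next result shows that their necessity claim cannot be kept on the boundary without a repair.

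\begin{proposition}\label{prop:boundary}
If $\prec_0$ replaces $\prec$ in Definition \ref{def:ME} and in the axioms, then some $c$ satisfies the hypotheses of Theorem \ref{thm:rep} and has a rationalization representation, yet violates Monotonicity.
\end{proposition}

The example is in Appendix \ref{app:boundary}. The gap in ELR's argument is that their Lemma B.2 is proved for interior lotteries and then applied to arbitrary ones.

\subsection{Identification result}

A rationale $v\in\V$ is \textbf{redundant} if $\lambda v+\beta\in\V$ for some $\lambda\in(0,1)$ and $\beta\in\mathbb{R}$. A representation is \textbf{canonical} if $u$ is not redundant. The next result is ELR's Theorem 6.14.

\begin{theorem}\label{thm:id}
Let $(\gamma,u,\V)$ and $(\gamma',u',\V')$ be canonical representations of the same $c$. Then $\gamma=\gamma'$, and there is $\alpha>0$ such that $u'-\alpha u$ is constant and, for each non-redundant $v\in\V$, some non-redundant $v'\in\V'$ makes $v'-\alpha v$ constant.
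\end{theorem}

Appendix \ref{app:id} gives the proof.

\section{Conclusion}

A rationalizer's departures from material utility are described by one homogeneous function, which prices the regret from each possible mistake. Her indifferences reveal this function, and her rationales are dual to it. Both theorems follow from these two facts.

\appendix

\section{Proof of Theorem \ref{thm:rep}}\label{app:rep}

Clearly 1 implies 2. We show that 3 implies 1 (necessity) and that 2 implies 3 (sufficiency).

We use two standard facts in finite dimensions \citep[Sections 11 and 37]{rock}. \emph{Separation}: if $d$ lies outside a nonempty convex set $C$, then some linear $w$ satisfies $w>w(d)$ on $C$ when $C$ is open, and $\inf_Cw>w(d)$ when $C$ is closed. \emph{Minimax}: for a bilinear function on a product of nonempty compact convex sets, the min--max equals the max--min.

Let $H=\{d\in\mathbb{R}^Z:\sum_id_i=0\}$, with the Euclidean norm. For a utility $v$, let $\tilde v=v-v(\bar p)\in H$. It agrees with $v$ on $H$, and is zero exactly when $v$ is constant. A \emph{cone} is a set closed under multiplication by positive scalars. A \emph{homothety} is a map $p\mapsto a+\lambda p$ with $\lambda>0$.

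Given a nonempty compact convex $W\subseteq H$, put $g(d)=\min_{w\in W}w(d)$ and $g^+=\max\{g,0\}$. The function $g$ is Lipschitz, positively homogeneous, and superadditive. For $q\in N$, define \emph{regret} by
\begin{equation}\label{eq:regret}
R(q\mid N)=\min_{w\in W}\max_{y\in N}w(y-q)=\max_{y\in\co N}g(y-q)=\max_{y\in\co N}g^+(y-q).
\end{equation}
The second equality is minimax, and the third holds because $q\in N$. Regret is zero exactly when some $w\in W$ is maximized over $N$ at $q$. We then say that $w$ \emph{defends} $q$. If $\kappa=\gamma/(1-\gamma)$ and $W=\{\kappa\tilde v:v\in\V\}$, then \eqref{eq:rep} says that the agent maximizes the \emph{score} $u(q)-R(q\mid N)$.

\begin{lemma}\label{lem:invariance}
Assume Linearity. Then $c(hM\mid hN)=h\,c(M\mid N)$ for every homothety $h$ with $hN\subseteq\Delta$. There is an open cone $K\subseteq H$ such that
\[r\prec x\iff x-r\in K,\]
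and the same holds for $\prec_0$ on interior lotteries. If $u$ is non-constant and $c(M\mid M)=\argmax_Mu$ for all $M$, then $u>0$ on $K$.
\end{lemma}

\begin{proof}
Let $h$ have ratio $\lambda$, and fix $p_0\in N$. For small $\epsilon>0$, the maps $h_1(p)=\bar p+\epsilon(p-p_0)$ and $h_2(p)=\bar p+(\epsilon/\lambda)(p-hp_0)$ are mixtures with fixed lotteries, so they commute with $c$. Since $h_1=h_2\circ h$ and $h_2$ is injective, $h$ commutes with $c$.

We can therefore extend $c$ to problems in $H$: move the problem into $\Delta$ by any homothety, choose, and move back. Let $D$ be the cone of all $d$ such that $-d$ matters to $0$, and let $K=H\setminus\bar D$. For interior $x$, some point of $[x,r]\setminus\{x\}$ matters to $x$ if and only if $x-r\in D$. Indeed, a witnessing problem in $\Delta$ can be translated to $H$, and one in $H$ can be shrunk into $\Delta$ with $0$ sent to $x$. This gives the claim about $\prec_0$, and hence the claim about $\prec$.

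If $u(d)<0$, the problem $M=N=\{0,-d\}$ shows that $d\in D$. So $\bar D$ contains every $d$ with $u(d)\le0$.
\end{proof}

\subsection{Necessity}

Let $(\gamma,u,\V)$ represent $c$, with $\kappa$, $W$, $g$, and $R$ as above. Since $0\notin W$, separation shows that $g$ is positive somewhere. Since $\kappa\tilde u\in W$, a maximizer of $u$ over $N$ has no regret, and so $c(M\mid M)=\argmax_Mu$. Homotheties preserve the ranking of scores. Hence \textbf{Linearity} holds, and scores also describe the extension of $c$ to $H$.

\begin{lemma}\label{lem:cone}
$K=\{d\in H:g(d)>0\}$.
\end{lemma}

\begin{proof}
Suppose $g(d)>0$, and let $y=-d$. Every $w\in W$ ranks $y$ strictly below $0$. So in any problem with $0\in M$, the point $y$ scores less than $0$ does, and deleting it changes no other score. Thus the open set $\{g>0\}$ misses $D$, and lies in $K$.

Conversely, suppose $d\in K$ and $g(d)\le0$. As $K$ is open, we may subtract a small vector on which $g$ is positive, and so assume $g(d)<0$. Then $y=-d$ satisfies $u(y)<0<w^*(y)$ for some $w^*\in W$. We show that $y$ matters to $0$, a contradiction.

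Take $k$ with $g(k)>0$, scaled so that $u(k+y)=0$. Put
\[z=\epsilon k-y,\qquad p=sz-T(k+y),\qquad N=\{0,z,p\}.\]
Here $\epsilon>0$ is small enough that $w^*(z)\le0$. Note that $u(z)>0$ and $u(p)=su(z)$. Whenever $w\in W$ and $w(y)\ge0$, we have $w(k+y)\ge g(k)>0$. So we can fix $T$ large enough that, for all $s\in[0,1]$ and $w\in W$,
\begin{equation}\label{eq:far}
w(y)\ge0\quad\Longrightarrow\quad w(p)<-u(z).
\end{equation}
The score of $p$ is continuous in $s$. At $s=0$ it is at most zero. At $s=1$ it is positive, because $p$ then maximizes $u$ over $N$. Fix $s$ at which it is zero. The point $0$ also scores zero, since $w^*$ defends it. Hence $0\in c(0,p\mid N)$.

Now add $y$ to $N$. Any $w$ attaining $R(p\mid N)$ has $-w(p)\le R(p\mid N)=u(p)\le u(z)$. By \eqref{eq:far} it has $w(y)<0$, so the regret of $p$ does not change. But the regret of $0$ becomes positive, because the midpoint of $y$ and $z$ is $\epsilon k/2$. Hence $0\notin c(0,p\mid N\cup\{y\})$.
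\end{proof}

For a given pair $(q,x)$, call $r$ \emph{defensible} if $R(r\mid q,r,x)=0$, and let $\Phi(r)=R(q\mid q,r,x)$. By Lemma \ref{lem:cone} and \eqref{eq:regret}, $r$ is defensible exactly when it is worse than no point of $[q,x]$. So the candidates are the interior defensible $r$ with $u(r)\le u(q)-\Phi(r)$. In particular, every candidate satisfies
\begin{equation}\label{eq:bound}
u(r)\le u(q)-g^+(x-q).
\end{equation}

\begin{lemma}\label{lem:price}
$\UE(q\mid x)=u(q)-g^+(x-q)$ for all $(q,x)\in\Psi$.
\end{lemma}

\begin{proof}
Let $r\in\ME(q\mid x)$ and $m=u(q)-u(r)$, so that $\Phi(r)\le m$. Suppose $m>g^+(x-q)$. We construct a better candidate.

First we find an interior defensible $r'$ with $u(r')\le u(r)$ and $\Phi(r')<m$. If $\Phi(r)<m$, take $r'=r$. Otherwise $\Phi(r)=m>0$. In that case $u(x)>u(q)$, since $q$ cannot maximize $u$ over $\{q,r,x\}$. Also, a $w$ attaining $g(x-q)$ satisfies
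\[\max\{0,w(x-q),w(r-q)\}\ge m>\max\{0,w(x-q)\},\]
so it ranks $r$ strictly above $q$ and $x$. Thus $r'=r-k$ is interior and defensible for small $k\in K$. Each $y\in\co\{q,r',x\}$ either lies in $[q,x]$, or equals $y_0-\delta k$ with $y_0\in\co\{q,r,x\}$ and $\delta>0$. Either way $g(y-q)<m$, so $\Phi(r')<m$.

Next take a $w$ that defends $r'$, and move it in a straight line to $\kappa\tilde u$, which does not. The last point $w'$ that defends $r'$ ties it with some $z\in\{q,x\}$ such that $u(z)>u(r')$. In both cases above, it follows that $u(z)>u(r)$. Every point of $[r',z)$ is interior and is defended by $w'$. It also has $\Phi\le\Phi(r')$, because it lies in $\co\{q,r',x\}$. Since $u(r')\le u(r)<u(z)$ and $u(r)<u(q)-\Phi(r')$, one of these points is a candidate with utility slightly above $u(r)$. This is a contradiction.
\end{proof}

\textbf{Existence.} Some $w\in W$ is not a positive multiple of $\tilde u$, so some $d$ has $g(d)\le0<u(d)$. Moving from $d$ toward a point of $K$ and rescaling, we find $e$ with $g(e)=0$ and $u(e)=1$. Let $q$ and $x$ lie in a small ball around $\bar p$. It suffices to find a candidate that attains \eqref{eq:bound}. If $x-q\notin K$, take $q$. If $x-q\in K$, take
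\begin{equation}\label{eq:equivalent}
r=x-\big(u(x-q)+g(x-q)\big)e,
\end{equation}
which is interior when the ball is small. Every $w\in W$ ranks $x$ weakly above $q$ and $r$, and some $w$ ties $r$ with $x$. So $r$ is defensible, and $\Phi(r)=g(x-q)=u(q)-u(r)$.

The other axioms follow from Lemma \ref{lem:price}. \textbf{Rationalization} is \eqref{eq:regret}. \textbf{Monotonicity} holds because $q\prec x\prec y$ gives $g(y-q)\ge g(y-x)+g(x-q)>g(x-q)>0$. \textbf{Quasiconvexity} and \textbf{Continuity} hold because $g$ is concave and Lipschitz. \qed

\subsection{Sufficiency}

Assume statement 2. We may take $S$ to be an open ball of interior lotteries. On $S\times S$, let $\rho(q,x)=u(q)-\UE(q\mid x)$. By Rationalization, in problems with $N\subseteq S$ the agent maximizes
\begin{equation}\label{eq:local}
u(q)-\max_{y\in\co N}\rho(q,y),
\end{equation}
which we again call the score. A homothety moves any problem into $S$, and the agent does not always maximize $u$. So $\rho$ is not identically zero. In particular $u$ is not constant, and Lemma \ref{lem:invariance} gives $u>0$ on $K$ and $0\notin K$.

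\begin{lemma}\label{lem:sign}
For $q,x\in S$, we have $\rho(q,x)>0$ if $x-q\in K$, and $\rho(q,x)=0$ otherwise.
\end{lemma}

\begin{proof}
If $x-q\notin K$, then $q$ is a candidate for $(q,x)$, so $\rho(q,x)\le0$. Every candidate $r$ for $(q,q)$ has $q\in c(q,r\mid q,r)$, so $\rho(q,q)=0$.

Take any $r\in\ME(q\mid x)$. Shrink $q,r,x$ toward $q$ to obtain $q,r',x'\in S$, with $q\in c(q,r'\mid q,r',x')$. As $K$ is a cone, $r'$ is worse than no point of $\co\{q,r',x'\}$. By the first paragraph, $r'$ scores at least $u(r')$ and $q$ scores at most $u(q)$. So $u(r')\le u(q)$, and hence $u(r)\le u(q)$. Thus $\rho\ge0$ on $S\times S$.

Finally, if $x-q\in K$, Monotonicity gives $\rho(q,x)>\rho\big(q,\tfrac12(q+x)\big)\ge0$.
\end{proof}

It follows that $K$ is nonempty and, by Quasiconvexity, convex. Being an open convex cone, it satisfies $\bar K+K\subseteq K$. Take $q,x\in S$ with $x-q\in K$, and take $r\in\ME(q\mid x)$. Then $x-r\notin K$ and $u(r)<u(q)<u(x)$. So the segment from $x-q$ to $x-r$ leaves $K$ while $u$ stays positive. We may therefore fix
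\[e\in\bar K\setminus K\quad\text{with}\quad u(e)=1.\]

\begin{lemma}\label{lem:scale}
There are an open ball $B\subseteq S$ and a positively homogeneous, quasiconcave, Lipschitz function $f:H\to[0,\infty)$ such that $\{f>0\}=K$ and $\rho(q,x)=f(x-q)$ on $B\times B$.
\end{lemma}

\begin{proof}
Let $q,x,b\in S$ with $x-q\in K$ and $b=x-te$, where $t>0$. We claim that
\begin{equation}\label{eq:tie}
c(q,b\mid q,b,x)=\{q,b\}\iff\rho(q,x)=u(q-b).
\end{equation}
Each $y\in\co\{q,b,x\}$ has $x-y\in\bar K$. If $y-b$ were in $K$, then $x-b$ would be too. So $\rho(b,y)=0$, and $b$ scores $u(b)$. If $\rho(q,y)>0$, then $q\prec y\prec x+\epsilon(x-q)$ for small $\epsilon>0$, and Monotonicity and Continuity give $\rho(q,y)\le\rho(q,x)$. So $q$ scores $u(q)-\rho(q,x)$. This proves \eqref{eq:tie}.

Put $t(q,x)=u(x-q)+\rho(q,x)$, which is continuous and vanishes when $q=x$. Choose a ball $B$ around the center of $S$ so small that $x'-te\in S$ whenever $x'\in B$ and $|t|\le\sup_{q,x\in B}|t(q,x)|$.

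Suppose $q,x,q',x'\in B$ and $x'-q'=\lambda(x-q)$, with $0<\lambda\le1$. We show that $\rho(q',x')=\lambda\rho(q,x)$. If $x-q\notin K$, both sides vanish. Otherwise let $b=x-t(q,x)e$, so that the agent is indifferent in \eqref{eq:tie}. The homothety sending $q,x$ to $q',x'$ sends $b$ to $b'=x'-\lambda t(q,x)e\in S$, and preserves the indifference. Applying \eqref{eq:tie} again,
\[\rho(q',x')=u(q'-b')=\lambda u(q-b)=\lambda\rho(q,x).\]

Hence $f(d)=\rho(q,q+\epsilon d)/\epsilon$ is the same for all $q$ and $\epsilon>0$ with $q,q+\epsilon d\in B$. This function is positively homogeneous. Its other properties come from Quasiconvexity, Continuity, and Lemma \ref{lem:sign}.
\end{proof}

Let $L>0$ be a Lipschitz constant for $f$, and define the compact convex set
\[W=\{w\in H:\|w\|\le L\text{ and }w\ge f\text{ on }K\}.\]

\begin{lemma}\label{lem:dual}
The set $W$ contains every $w\in H$ of norm $L$ that is positive on $K$. Moreover, $g(d)=\min_{w\in W}w(d)$ satisfies $g^+=f$.
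\end{lemma}

\begin{proof}
Let $w$ have norm $L$ and be positive on $K$. The orthogonal projection $d_0$ of any $d\in K$ onto the kernel of $w$ lies outside $K$. So $f(d)=f(d)-f(d_0)\le L\|d-d_0\|=w(d)$, and $w\in W$.

If $d\notin K$, separate it from the open convex cone $K$. This gives a $w$ that is positive on $K$ and has $w(d)\le0$. Scaled to norm $L$, it lies in $W$. So $g(d)\le0$.

If $d\in K$, then $g(d)\ge f(d)$ by definition. For the reverse inequality, scale $d$ so that $f(d)=1$, and separate it from the open convex set $C=\{f>1\}$. This gives $w\in H$ with $w>w(d)$ on $C$. Since $2d\in C$, we have $w(d)>0$, and may take $w(d)=1$. Then $w>1$ wherever $f>1$, so $w\ge f$ on $K$ by homogeneity. For all small $z\in H$,
\[w(z)=w(d+z)-1\ge f(d+z)-f(d)\ge-L\|z\|.\]
Thus $\|w\|\le L$, so $w\in W$ and $g(d)\le f(d)$.
\end{proof}

Now let
\[\kappa=L/\|\tilde u\|,\qquad\gamma=\kappa/(1+\kappa),\qquad\V=\{w/\kappa+u(\bar p):w\in W\}.\]
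The set $\V$ is compact and convex. It contains no constant, since $0\notin W$. It contains $u$, since $\kappa\tilde u$ has norm $L$ and is positive on $K$. It represents a second preference, since $g(e)\le0<u(e)$.

In problems with $N\subseteq B$, Lemmas \ref{lem:scale} and \ref{lem:dual} and equation \eqref{eq:regret} show that \eqref{eq:local} equals $u(q)-R(q\mid N)$. So \eqref{eq:rep} holds in these problems. Both sides of \eqref{eq:rep} commute with homotheties, so it holds in every problem. \qed

\section{Proof of Theorem \ref{thm:id}}\label{app:id}

Define $\kappa,W,g$ and $\kappa',W',g'$ from the two representations. Both $u$ and $u'$ are non-constant and describe $c(M\mid M)$, so $u'=\alpha u+\beta$ with $\alpha>0$. They therefore give the same material equivalents. By Lemma \ref{lem:price} and Existence, $(g')^+=\alpha g^+$ near $0$, and hence everywhere.

Let $\hat W=\{\lambda w:\lambda\ge1,\ w\in W\}$. This set is closed and convex, because $W$ is compact, convex, and omits $0$. We claim that
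\[\hat W=\{w\in H:w\ge g\text{ on }K\}.\]
The inclusion $\subseteq$ is immediate. If $w_0\notin\hat W$, separation gives $d$ with $w_0(d)<\inf_{w\in\hat W}w(d)$. The infimum is finite, so $g(d)\ge0$ and the infimum equals $g(d)$. Adding a small element of $K$ to $d$ gives a point of $K$ at which $w_0<g$. This proves the claim, and with it $\hat W'=\alpha\hat W$.

Call a point of $\hat W$ \emph{minimal} if no smaller positive multiple of it lies in $\hat W$. The minimal points are exactly the $\kappa\tilde v$ with $v\in\V$ non-redundant, and likewise for $\hat W'$. By canonicity, $\alpha\kappa\tilde u$ and $\kappa'\tilde u'=\alpha\kappa'\tilde u$ are both minimal in $\hat W'$. They lie on one ray, so $\kappa=\kappa'$ and $\gamma=\gamma'$. Finally, if $v\in\V$ is non-redundant, then $\alpha\kappa\tilde v$ is minimal in $\hat W'$. So $\alpha\tilde v=\tilde v'$ for some non-redundant $v'\in\V'$. \qed

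\section{Proof of Proposition \ref{prop:boundary}}\label{app:boundary}

Take three outcomes, and write $(a,b)$ for the lottery with probabilities $(50+a,\ b,\ 50-a-b)/100$. Let $c$ be represented by
\[v_\theta(a,b)=\theta a-b,\qquad\V=\{v_\theta:-1\le\theta\le2\},\qquad u=v_1,\qquad\gamma=\tfrac12.\]
Consider the boundary lottery $o=(0,0)$ and the interior lotteries $x=(-2,1)$ and $q=(-2,2)$. We use $\prec_0$ throughout, so the results above remain available for interior lotteries.

\textbf{We have $q\prec_0x\prec_0o$.} The first relation holds because $v_\theta(x-q)=1$ for all $\theta$. For the second, note that $o$ maximizes $v_0$ over $\Delta$, so it always scores zero. A lottery $p=(a,b)$ outscores it exactly when
\[u(p)+v_\theta(p)>\max_Nv_\theta\quad\text{for some }\theta.\]
This requires $u(p)>0$, and so $a>0$. If it holds for some $\theta<0$, it then holds for $\theta=0$, because $\max_Nv_\theta\ge0=\max_Nv_0$. So only $\theta\in[0,2]$ need be considered. A lottery $y=(a,b)$ with $2a<b$ has $v_\theta(y)\le0$ for all these $\theta$. It neither outscores $o$ nor changes these maxima, so it does not matter to $o$. Hence $x\prec_0o$.

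\textbf{We have $\UE(q\mid x)=-5$.} With $e=(-1,-2)$, formula \eqref{eq:equivalent} gives the interior lottery $(0,5)$, which attains \eqref{eq:bound}.

\textbf{We have $\UE(q\mid o)=-4$.} Any candidate $r$ for $(q,o)$ has $g(y-r)\le0$ for all interior $y\in[q,o]$, and so for $y=o$ by continuity. It therefore scores $u(r)$, which forces $u(r)\le u(q)=-4$. It remains to check that the interior lottery $r=(22,26)$, which has $u(r)=-4$, is a candidate.

The rationale $v_{-1}$ defends $q$ in $\{q,r,o\}$, so $q\in c(q,r\mid q,r,o)$. Since $v_2(r)>0\ge v_2$ on $[q,o]$, we have $r\not\prec_0y$ for all interior $y\in[q,o]$. To see that $r\not\prec_0o$, let $p=(15,14)$ and $z=(8,0)$. In $\{o,p,z\}$, the rationale $v_2$ defends $p$, which scores $1$. So $o\notin c(o,p\mid o,p,z)$. But every rationale values $\frac12(z+r)=(15,13)$ one unit above $p$. Adding $r$ therefore lowers the score of $p$ to at most zero, and $o\in c(o,p\mid o,p,z,r)$. Thus $r$ matters to $o$.

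The last problem also shows that the agent does not always maximize $u$, so the hypotheses of Theorem \ref{thm:rep} hold. Monotonicity requires $\UE(q\mid o)<\UE(q\mid x)$, but $-4>-5$. \qed

\end{document}
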